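\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nt}{\noindent}

\begin{document}

\title[It\^o diffusions, waves and entropy]
{It\^o diffusions, waves and entropy.
A short proof of the Denisov--Kupin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov and Kupin bounded the entropy of a spectral measure of
$-\Delta+V$, $V\ge 0$, from below by an expectation over the paths of
an It\^o diffusion. We give a short proof of their bound that uses no
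scattering theory. The expectation defines a solution of the
Schr\"odinger equation at energy $-1$. Pairing this solution with a
compactly supported wave and applying the Cauchy--Schwarz inequality
gives the result. The argument also covers complex test functions and
locally bounded potentials, and it gives an explicit constant.
\end{abstract}

\maketitle

\section*{Introduction}

This note is concerned with the absolutely continuous (a.c.) spectrum
of the operator
\[
H=-\Delta+V
\]
on $L^2(\br^d)$, $d\ge2$. In dimension one, Deift and Killip \cite{dkil}
showed that a square summable potential preserves the a.c. spectrum.
Simon \cite{simon} conjectured that, for $d\ge 2$, the same is true when
$V^2(1+|x|)^{1-d}$ is integrable. A recent preprint of Becker and Yang
\cite{by} gives a counterexample with $V\ge0$. On the other hand, for
$V\ge0$ the integrability of $V(1+|x|)^{1-d}$ is sufficient, see
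Laptev--Naboko--Safronov \cite{lns}.

Denisov and Kupin \cite{dk} found that much less is needed: it is
enough for $V\ge0$ to be integrable, with positive probability, along
the paths of the diffusion
\begin{equation}\label{sde}
dX_t=p(X_t)\,dt+dB_t,\qquad
p(x)=\left(\frac{I_\nu'(|x|)}{I_\nu(|x|)}-\frac{\nu}{|x|}\right)\frac{x}{|x|}.
\end{equation}
Here $\nu=(d-2)/2$ and $I_\nu$ is the modified Bessel function. Their
main result reads as follows.

\begin{theoremm}[{\cite[Theorem 2.2]{dk}}]
Suppose that $V\ge0$ is continuous and that $f\in L^2(\br^d)$ is
nonnegative and compactly supported. Then
\begin{equation}\label{dk}
\exp\left[\frac1{2\pi}\int_\br\frac{\log\sigma_f'(k^2)}{1+k^2}\,dk\right]
\ge C_f\int f(x)\,\be_x\left[\exp\left(-\frac12\int_0^\infty
V(X_\tau)\,d\tau\right)\right]dx
\end{equation}
with $C_f>0$ independent of $V$.
\end{theoremm}

The proof in \cite{dk} first truncates $V$ and defines an amplitude
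through the spatial asymptotics of the Green's function. A double limit
with stopping times identifies the mean of the amplitude with the
expectation in \eqref{dk}. The limiting absorption principle expresses
$\sigma_f'$ through the boundary values of the amplitude. Three growth
estimates justify a mean value inequality for a subharmonic function,
and the semicontinuity of the entropy removes the truncation. The later
work \cite{d1} on sign-indefinite potentials follows the same scheme;
see also the survey \cite{d2}.

Our proof works directly with $V$ and does not involve the resolvent.
It is carried out in Theorem \ref{main}, which gives \eqref{dk} with
$C_f=c_de^{-r}$ when $f$ is supported in $B(0,r)$. The idea is this.
The expectation in \eqref{dk}, multiplied by the radial solution $F$ of
$\Delta F=F$, is a function $h$ with ``$Hh=-h$'' and
$\|h\|_{L^2(B(0,R))}\lesssim e^R$. If $\phi$ is a combination of the
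functions $\cos tk$, $0\le t\le T$, then $\phi(\sqrt H)f$ is supported
in the ball of radius $r+T$, and so
\[
|\phi(i)|\left|\int fh\right|=\left|\int\big(\phi(\sqrt H)f\big)h\right|
\lesssim e^{r+T}\,\|\phi(\sqrt H)f\|_2 .
\]
For a suitable $\phi$, the factors $e^T$ on the two sides cancel. What
remains is a lower bound in Szeg\H o's extremal problem, and hence a
lower bound for the entropy.

Several ingredients come from earlier work. The diffusion and its
relation to $F$ are from \cite{dk}. The principle that one solution with
free asymptotics at a point off the spectrum controls the entropy
appears in Denisov \cite{d0}. Building functions of $\sqrt H$ from waves
is the method of Cheeger--Gromov--Taylor \cite{cgt}, and Lemma
\ref{szego} is the easy half of the Szeg\H o--Krein theorem \cite{krein}.
Closest in spirit is Bessonov--Denisov \cite{bd}, where the Szeg\H o
condition for a Krein string is characterized by the persistence of a
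wave near its front. We have not seen these ideas combined to prove
\eqref{dk}. No result of the papers just listed is assumed below. Apart
from basic analysis, we quote only the It\^o, Girsanov and Feynman--Kac
formulae and two formulae for $I_\nu$.

Section \ref{s1} constructs $h$, and Section \ref{s2} proves the
theorem. The Appendix recalls the standard proof of finite propagation
speed.

We end with the notation. Throughout, $V\ge0$ is a locally bounded Borel
function, and $H$ is the self-adjoint operator of the form
$\int(|\nabla u|^2+V|u|^2)$ on
$\cq=\{u\in W^{1,2}(\br^d):V^{1/2}u\in L^2\}$. The spectral measure of
$f$ for $H$ is $\sigma_f$, and $\sigma_f'$ is the density of its a.c.
part. The symbol $B(0,r)$ denotes an open ball, $B_t$ is the standard
Brownian motion in $\br^d$, and $\be_x$ refers to \eqref{sde} with
$X_0=x$. Finally, $m$ is the normalized surface measure on the unit
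sphere $\Sigma_1$, and
\[
d\omega(k)=\frac{dk}{\pi(1+k^2)},\qquad k\in\br .
\]

\section{The diffusion and a nonnegative solution}\label{s1}

Put
\[
F(x)=\int_{\Sigma_1}e^{\la x,\theta\ra}\,dm(\theta)
=\Gamma(d/2)\,(2/|x|)^{\nu}I_\nu(|x|),
\]
where the second equality is \cite[(9.6.18)]{as}. Thus $p=\nabla\log F$.
The integral representation shows that $\Delta F=F$, that $F\ge1$, and
that $p$ is bounded and Lipschitz. Since
$I_\nu(s)=(2\pi s)^{-1/2}e^s(1+o(1))$ as $s\to\infty$
\cite[(9.7.1)]{as}, integration in polar coordinates gives
\begin{equation}\label{growth}
\lim_{R\to\infty}e^{-R}\|F\|_{L^2(B(0,R))}=\kappa,\qquad
\kappa^2=2^{d-3}\pi^{d/2-1}\Gamma(d/2).
\end{equation}

Let $W_t=x+B_t$. For a nonnegative Borel function $g$, set
\[
S_tg(x)=\be\left[\exp\left(-\frac12\int_0^tV(W_\tau)\,d\tau\right)g(W_t)\right].
\]
By the Markov property, $S_t$ is a semigroup. The Feynman--Kac formula
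\cite[Sect. 6]{fi} says that $S_tg=e^{-tH/2}g$ a.e. if, in addition,
$g\in L^2$. By monotone convergence, therefore,
$\int(S_tg_1)g_2=\int g_1S_tg_2$ for all nonnegative Borel $g_1,g_2$.

The central object is the function
\begin{equation}\label{h}
h(x)=F(x)\,\be_x\left[\exp\left(-\frac12\int_0^\infty
V(X_\tau)\,d\tau\right)\right],\qquad 0\le h\le F .
\end{equation}

\begin{lemma}\label{heat}
We have $S_{2s}h=e^sh$ for $s>0$. If $f\in L^2(\br^d)$ is compactly
supported, then
\begin{equation}\label{heat1}
\int(e^{-sH}f)\,h\,dx=e^s\int fh\,dx,
\end{equation}
and both integrals converge absolutely.
\end{lemma}

\begin{proof}
The drift is bounded, so Girsanov's theorem \cite[Sect. 8.6]{oks}
applies: the law of $X$ on $[0,t]$ has the density
\[
\exp\left(\int_0^t\la p(W_\tau),dW_\tau\ra
-\frac12\int_0^t|p(W_\tau)|^2d\tau\right)=e^{-t/2}\,\frac{F(W_t)}{F(x)}
\]
with respect to the law of $W$. The equality is It\^o's formula for
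$\log F(W_t)$, because $\Delta\log F=1-|p|^2$. Hence
\begin{equation}\label{ht}
h_t(x):=e^{-t/2}S_tF(x)=F(x)\,\be_x\left[\exp\left(-\frac12\int_0^t
V(X_\tau)\,d\tau\right)\right].
\end{equation}
So $h_t\le F$, and $h_t$ decreases to $h$ as $t\to\infty$. Since
$S_{2s}F<\infty$, dominated convergence in $S_{2s}h_t=e^sh_{t+2s}$ gives
$S_{2s}h=e^sh$. For $f\ge0$ it follows that
\[
\int(S_{2s}f)h=\int fS_{2s}h=e^s\int fh<\infty .
\]
The general case follows by linearity.
\end{proof}

\section{From the wave equation to the entropy of the spectral measure}
\label{s2}

\subsection{Waves and exponential sums}
Let $f\in L^2(\br^d)$ vanish outside $B(0,r)$, and put
$u(t)=\cos(t\sqrt H)f$. Waves travel with speed at most one (see the
Appendix), that is,
\begin{equation}\label{speed}
u(t)=0\quad\text{a.e. outside }B(0,r+t),\qquad t\ge0 .
\end{equation}

\begin{lemma}\label{wave}
For $t\ge0$, we have $\int u(t)h\,dx=\cosh t\int fh\,dx$.
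\end{lemma}

\begin{proof}
Let $y(t)=\int u(t)h\,dx$. By \eqref{growth} and \eqref{speed}, $y$ is
continuous and $\int|u(t)|h\,dx\le Ce^t$. Recall the Gaussian integral
\begin{equation}\label{gauss}
e^{-sk^2}=\frac1{\sqrt{\pi s}}\int_0^\infty e^{-t^2/4s}\cos(tk)\,dt,
\qquad s>0,\quad k\in\bc .
\end{equation}
By the spectral theorem, it holds with $\sqrt H$ in place of $k$. Apply
this operator identity to $f$, integrate against $h$ over $B(0,R)$, and
let $R\to\infty$. Dominated convergence and \eqref{heat1} give
\[
\frac1{\sqrt{\pi s}}\int_0^\infty e^{-t^2/4s}y(t)\,dt=e^sy(0),\qquad s>0 .
\]
By \eqref{gauss} with $k=i$, the function $y(0)\cosh t$ satisfies the
same identity. The integral is a Laplace transform in the variable
$t^2$, so uniqueness for that transform gives $y(t)=y(0)\cosh t$.
\end{proof}

Let $\ce$ be the algebra of finite sums $P(k)=\sum_jc_je^{it_jk}$ with
$c_j\in\bc$ and $t_j\ge0$. The next lemma is classical. We prove it by
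the usual variational argument, cf. \cite[Ch. 2]{opuc}.

\begin{lemma}\label{szego}
Let $d\mu=\rho\,d\omega+d\mu_s$ be the Lebesgue decomposition of a
finite positive measure on $\br$, and let $a\ge0$. If
$a|P(i)|\le\|P\|_{L^2(\mu)}$ for all $P\in\ce$, then
\[
a^2\le\exp\int\log\rho\,d\omega .
\]
\end{lemma}

\begin{proof}
A real trigonometric polynomial $v$, of any period, equals $2\Re Q$ on
$\br$ for some $Q\in\ce$. Since $\int e^{itk}d\omega=e^{-t}$ for $t\ge0$,
we have $2\Re Q(i)=\int v\,d\omega$. The partial sums of
$e^Q=\sum Q^n/n!$ belong to $\ce$ and converge uniformly on
$\br\cup\{i\}$. The hypothesis thus applies to $e^Q$ and gives
\begin{equation}\label{var}
a^2\exp\int v\,d\omega\le\int e^v\,d\mu .
\end{equation}
This inequality is preserved under uniformly bounded
$(\mu+\omega)$-a.e. limits of $v$. It therefore extends to continuous
periodic functions, then to continuous functions with compact support
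(let the period tend to infinity), and then to all bounded real Borel
functions.

Let $N$ be a Borel set of Lebesgue measure zero that carries $\mu_s$.
For $\epsilon>0$, define $v$ by $e^v=\epsilon$ on $N$ and
$e^v=\epsilon+(\rho+\epsilon)^{-1}$ elsewhere. Then $v$ is bounded,
$\int e^vd\mu\le1+\epsilon\mu(\br)$, and $v\ge-\log(\rho+\epsilon)$
$\omega$-a.e. So \eqref{var} yields
\[
a^2\le(1+\epsilon\mu(\br))\exp\int\log(\rho+\epsilon)\,d\omega .
\]
As $\log(\rho+1)\le\rho\in L^1(\omega)$, we may let $\epsilon\to0$ by
monotone convergence.
\end{proof}

\subsection{The entropy bound}

\begin{theorem}\label{main}
Let $V\ge0$ be a locally bounded Borel function, and let
$f\in L^2(\br^d)$ vanish outside $B(0,r)$. Then, with $h$ given by
\eqref{h},
\begin{equation}\label{bound}
\exp\left[\frac1{2\pi}\int_\br\frac{\log\sigma_f'(k^2)}{1+k^2}\,dk\right]
\ge c_d\,e^{-r}\left|\int fh\,dx\right|,\qquad
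c_d=\frac1{4\sqrt\pi\,\kappa}.
\end{equation}
In particular, \eqref{dk} holds for $f\ge0$ with $C_f=c_de^{-r}$.
\end{theorem}

\begin{proof}
Let $\mu$ be the even measure on $\br$ whose image under $k\mapsto k^2$
is $\sigma_f$. Take $P(k)=\sum_jc_je^{it_jk}\in\ce$ and
$T\ge\max_jt_j$, and put
\[
\phi_T(k)=\frac{e^{-iTk}P(k)+e^{iTk}P(-k)}2=\sum_jc_j\cos\big((T-t_j)k\big).
\]
The function $g=\phi_T(\sqrt H)f=\sum_jc_ju(T-t_j)$ vanishes outside
$B(0,r+T)$ by \eqref{speed}. Lemma \ref{wave} and the evenness of $\mu$
give, respectively,
\[
\int gh\,dx=\phi_T(i)\int fh\,dx,\qquad
\|g\|_2=\|\phi_T\|_{L^2(\mu)}\le\|P\|_{L^2(\mu)} .
\]
Since $0\le h\le F$, the Cauchy--Schwarz inequality yields
\[
\frac{|e^TP(i)+e^{-T}P(-i)|}2\left|\int fh\,dx\right|
\le\|F\|_{L^2(B(0,r+T))}\,\|P\|_{L^2(\mu)} .
\]
Divide by $e^T$ and let $T\to\infty$. By \eqref{growth}, the hypothesis
of Lemma \ref{szego} holds with
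\[
a=\frac{e^{-r}}{2\kappa}\left|\int fh\,dx\right| .
\]
For our measure, $\rho(k)=\pi(1+k^2)|k|\,\sigma_f'(k^2)$. As
$\int\log|k|\,d\omega=0$ and $\int\log(1+k^2)\,d\omega=\log4$, the lemma
says that
\[
a^2\le4\pi\exp\left[\frac1\pi\int_\br
\frac{\log\sigma_f'(k^2)}{1+k^2}\,dk\right].
\]
This is \eqref{bound}. The last claim follows from $F\ge1$.
\end{proof}

The application to the a.c. spectrum is immediate, as in \cite{dk}.

\begin{corollary}
If, for some starting point $x$, we have
$\int_0^\infty V(X_\tau)\,d\tau<\infty$ with positive probability, then
$\sigma_{ac}(H)=[0,\infty)$.
\end{corollary}

\begin{proof}
We have $S_2h(x)=e\,h(x)>0$, so $h$ is positive on a set of positive
measure. Let $f$ be the indicator function of a large ball. Then
$\int fh>0$, and \eqref{bound} gives $\sigma_f'>0$ a.e. on
$(0,\infty)$. It remains to recall that $H\ge0$.
\end{proof}

\nt{\bf Remark.} The geometric applications in \cite{dk} use Brownian
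motions with constant drift. These are covered as well. Formula
\eqref{ht} holds, with the same proof, for $e^{\la x,\theta\ra}$ in
place of $F$ and the drift $\theta\in\Sigma_1$ in place of $p$.
Integrating in $\theta$ and letting $t\to\infty$, we get
\[
h(x)=\int_{\Sigma_1}e^{\la x,\theta\ra}\,\be\left[\exp\left(-\frac12
\int_0^\infty V(x+\tau\theta+B_\tau)\,d\tau\right)\right]dm(\theta).
\]

\medskip
\nt{\bf Remark.} The proof loses only a factor $\sqrt2$ in $c_d$, and
this factor can be recovered. We have
\[
\|\phi_T\|^2_{L^2(\mu)}=\frac12\|P\|^2_{L^2(\mu)}
+\frac12\Re\int e^{-2iTk}P(k)\overline{P(-k)}\,d\mu .
\]
The Ces\`aro means in $T$ of the last integral tend to
$|P(0)|^2\mu(\{0\})$. This is zero, because $H\psi=0$ forces
$\nabla\psi=0$ and so $\psi=0$. Hence
$\liminf_T\|\phi_T\|^2_{L^2(\mu)}\le\frac12\|P\|^2_{L^2(\mu)}$, and
\eqref{bound} holds with $c_d$ replaced by
\[
c_d^*=\sqrt2\,c_d=\big(2^d\pi^{d/2}\Gamma(d/2)\big)^{-1/2}.
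\]
No larger constant works for all $r$. Indeed, let $V=0$, $f\ge0$ and
$\int f=1$. The Fourier transform gives
\[
\sigma_f'(k^2)\le\frac{|\Sigma_1|}{2(2\pi)^d}\,|k|^{d-2}=(c_d^*)^2|k|^{d-2},
\]
so the left side of \eqref{bound} is at most $c_d^*$. At the same time,
$\int fh\ge1$, and $r$ can be arbitrarily small.

\section*{Appendix: finite speed of propagation}

Property \eqref{speed} is well known; see, e.g.,
\cite[Theorems 3.3 and 3.4]{cs}. For completeness, here is the usual
energy argument. By linearity and density, we may take a real
$f\in C_c^\infty(B(0,r))$. Then $f$ is in the domain of $H$, so $u$ is
real, $u\in C^2(\br;L^2)\cap C^1(\br;\cq)$, and $u_{tt}=-Hu$.

Let $\eta(s)=e^{-1/s}$ for $s>0$ and $\eta(s)=0$ otherwise. For $t\ge0$,
the weight $w(t,x)=\eta(|x|-r-t)$ is smooth, is bounded together with its
derivatives, and satisfies $w_t=-|\nabla w|$. Put
\[
J(t)=\int w\,\big(u_t^2+|\nabla u|^2+Vu^2\big)\,dx .
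\]
Testing the equation against $wu_t\in\cq$, we find
\[
J'(t)=-\int\Big(|\nabla w|\big(u_t^2+|\nabla u|^2+Vu^2\big)
+2u_t\la\nabla u,\nabla w\ra\Big)dx\le0 .
\]
Since $J(0)=0$ and $J\ge0$, we get $J\equiv0$. Thus $u_t(t,x)=0$ for a.e.
$|x|>r+t$, and integration in time gives \eqref{speed}.

\end{document}
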